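\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\absconv}{\operatorname{absconv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Explicit Counterexample to Convex-Hull Bounds\\ for Weibull Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the canonical process generated by independent symmetric random
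variables with tails $\exp(-t^r)$, where $0<r<1$. Answering a question of
Lata{\l}a, Hu and Wang showed that its expected supremum cannot always be
recovered, up to a constant, from a convex-hull bound. We give a short
elementary proof of their theorem. The index set is explicit: it consists of
the origin and the values of a sign vector with limited independence. The
argument rests on Lagrange interpolation, Khintchine's inequality and one
union bound. It needs neither VC theory nor sharp moment estimates for
log-convex tails.
\end{abstract}

\section{Introduction and statement of results}

For a random vector $X$ in $\R^N$ with independent centered coordinates and a
nonempty finite set $T\subset\R^N$, write
\[
        X_t:=\ip{t}{X},\qquad b_X(T):=\E\max_{t\in T}X_t .
\]
The family $(X_t)_{t\in T}$ is called a canonical process, and one would like
to read the size of $b_X(T)$ from the shape of $T$.

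For Gaussian coordinates this is achieved by the majorizing measure theorem;
see \cite{Talagrand}. One consequence of that theorem is a \emph{convex-hull
bound}: there are vectors $y_1,y_2,\ldots\in\R^N$ with
\begin{equation}\label{eq:hull}
        T-T\subset\absconv\{y_k:k\ge1\},
        \qquad
        \sup_{k\ge1}\norm{X_{y_k}}_{L_{\log(k+2)}}\le C\,b_X(T),
\end{equation}
where $C$ does not depend on $N$ or $T$. Here $\absconv\{y_k:k\ge1\}$ is the
set of finite sums $\sum_k a_ky_k$ with $\sum_k|a_k|\le1$.

Bounds of this type were obtained by Bednorz and Lata{\l}a \cite{BL} for
random signs, by Lata{\l}a and Tkocz \cite{LT} under regularity assumptions on
the moments, and recently by Hu, Wang and Wu \cite{HWW} for all symmetric
variables with log-concave tails. Lata{\l}a \cite{Latala2023} asked whether the
convex-hull method also works for the following heavy-tailed variables, whose
canonical processes had been studied by Bogucki \cite{Bogucki}.

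\begin{definition}
For $0<r<1$, the \emph{symmetric Weibull$(r)$ law} is the law of a symmetric
random variable $\xi$ with $\Prob(|\xi|>s)=\exp(-s^r)$ for all $s\ge0$.
\end{definition}

Throughout, $\norm{\xi}_{L_p}=(\E|\xi|^p)^{1/p}$ is a moment norm, while
$\norm{u}_2$ and $\norm{u}_\infty$ are the Euclidean and maximum norms of a
vector. We write $Z_u=\ip{u}{Z}$ for any random vector $Z$, and abbreviate
\[
        \ell_k:=\log(k+2)>1,\qquad k\ge1 .
\]

The purpose of this note is a simple proof of the following result of Hu and
Wang \cite[Theorem~1.3]{HW}.

\begin{theorem}[Hu--Wang]\label{thm:main}
Let $0<r<1$, and let the coordinates of $X$ be independent with the symmetric
Weibull$(r)$ law. For every $C<\infty$ there are a dimension $N$ and a finite
set $T\subset\R^N$ for which no sequence $(y_k)_{k\ge1}$ in $\R^N$ satisfies
\eqref{eq:hull}.
\end{theorem}

\begin{remark}
The vectors $y_k$ are unrestricted. The theorem also rules out coverings by
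ordinary convex hulls, since these are contained in the absolutely convex ones.
\end{remark}

We obtain Theorem~\ref{thm:main} from an estimate valid in every dimension.

\begin{theorem}\label{thm:quant}
Let $r$ and $X$ be as in Theorem~\ref{thm:main}. For every $d\ge2$ there is an
explicit set $T\subset\{0\}\cup\{-1,1\}^d$, containing $0$, such that
\begin{equation}\label{eq:upper}
        b_X(T)\le 4\norm{X_1}_{L_2}\sqrt{d^{1+r}\log(2d)},
\end{equation}
while every sequence $(y_k)_{k\ge1}$ in $\R^d$ with
$T\subset\absconv\{y_k:k\ge1\}$ satisfies
\begin{equation}\label{eq:lower}
        \sup_{k\ge1}\norm{X_{y_k}}_{L_{\ell_k}}\ge \frac d{100}.
\end{equation}
\end{theorem}

Let us compare the argument with that of \cite{HW}, the only earlier proof
known to us. Hu and Wang take a small random subset of the discrete cube. They
observe that a sign vector $t$ in the hull must satisfy $|\ip{t}{y_k}|\ge d$
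for some $k$, that the moment condition excludes large $k$ by making
$\norm{y_k}_\infty$ small, and that, by a union bound over the remaining $k$,
a fixed sequence covers only a small part of the cube. We borrow these three
observations, along with the idea of using a small set of sign vectors. The
hard step in \cite{HW} is to pass from the cube to the random subset, because
the $y_k$ may depend on that subset. It requires the VC dimension of unions of
halfspaces, the Sauer--Shelah lemma and a double-sampling argument.

Our point is that this step can be omitted. The union bound involves only
moments of order at most $q=\lceil d^r\rceil$, so it holds for any $q$-wise
independent sign vector. Such a vector need take no more than $(2d)^q$ values.
If $T$ consists of these values and the origin, then the union bound is
carried out on $T$ itself, whatever the sequence $(y_k)$ may be. In addition,
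Jensen's inequality replaces the moment theorem of Hitczenko, Montgomery-Smith
and Oleszkiewicz \cite{HMO} used in \cite{HW}.

The tools themselves are classical. The polynomial construction of $q$-wise
independent variables is due to Joffe \cite{Joffe}, and bounding their tails by
matching an even moment is a standard device; see \cite{SSS}. The idea of
testing a convex-hull covering on a second random vector appears in the
comparison theorems of \cite{Latala2009,LT}.

Sections~\ref{sec:moments} and~\ref{sec:suprema} record standard estimates.
The covering obstruction is proved in Section~\ref{sec:obstruction}. In
Section~\ref{sec:construction} we define $T$ and deduce both theorems. Two
closing remarks recover the quantitative statement of \cite{HW} and extend
Theorem~\ref{thm:main} to other heavy-tailed laws.

\section{Elementary moment estimates}\label{sec:moments}

Let $\eps$ be uniform on $\{-1,1\}^d$ and independent of $X$. We use
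Khintchine's inequality in the form
\begin{equation}\label{eq:khintchine}
        \norm{u}_2/\sqrt3\le\norm{\eps_u}_{L_p}\le\sqrt p\,\norm{u}_2,
        \qquad u\in\R^d,\ p\ge1 .
\end{equation}
(Termwise comparison with Gaussian moments gives
$\E\eps_u^{2m}\le(2m-1)!!\,\norm{u}_2^{2m}\le m^m\norm{u}_2^{2m}$. Taking
$m=\lceil p/2\rceil$ yields the upper bound. The lower bound follows from the
case $m=2$ and $\E\eps_u^2\le(\E|\eps_u|)^{2/3}(\E\eps_u^4)^{1/3}$.)

In this section and the next, $X_1,\ldots,X_d$ are independent copies of a
symmetric random variable with finite variance. Thus $X$ has the same law as
$(\eps_i|X_i|)_{i\le d}$.

\begin{lemma}\label{lem:jensen}
For $p\ge1$ and nonzero $u\in\R^d$,
\[
        \norm{X_u}_{L_p}\ge\E|X_1|\,\norm{\eps_u}_{L_p}
        \qquad\text{and}\qquad
        \norm{X_u}_{L_p}\ge\norm{X_1}_{L_p}\norm{u}_\infty .
\]
\end{lemma}

\begin{proof}
Apply the conditional Jensen inequality to the identities
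\[
        \E\Bigl(\sum_iu_i\eps_i|X_i|\Bigm|\eps\Bigr)=\E|X_1|\,\eps_u,
        \qquad
        \E(X_u\mid X_i)=u_iX_i . \qedhere
\]
\end{proof}

For the Weibull$(r)$ law, $|X_1|^r$ is a standard exponential variable, so
\begin{equation}\label{eq:weibull}
        \E|X_1|\ge(\E|X_1|^r)^{1/r}=1,
        \qquad
        \norm{X_1}_{L_p}\ge p^{1/r}\,\Prob(|X_1|>p^{1/r})^{1/p}=p^{1/r}/e .
\end{equation}

\section{Expected suprema over small sets}\label{sec:suprema}

The upper bound on $b_X(T)$ uses no structure of $T$ beyond its size.

\begin{lemma}\label{lem:max}
Let $p\ge1$. If $T\subset[-1,1]^d$ and $1\le|T|\le e^p$, then
$b_X(T)\le e\norm{X_1}_{L_2}\sqrt{dp}$.
\end{lemma}

\begin{proof}
For fixed $x\in\R^d$, \eqref{eq:khintchine} gives
\[
        \E\max_{t\in T}\sum_it_i\eps_ix_i
        \le\Bigl(\sum_{t\in T}\E\Bigl|\sum_it_i\eps_ix_i\Bigr|^p\Bigr)^{1/p}
        \le e\sqrt p\,\norm{x}_2 .
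\]
Substitute $x_i=|X_i|$, average, and use
$\E\norm{X}_2\le\sqrt d\,\norm{X_1}_{L_2}$.
\end{proof}

\section{The covering obstruction under limited independence}
\label{sec:obstruction}

We come to the main step, which concerns random signs only.

\begin{definition}
Let $2\le q\le d$ be integers. A random vector $Y$ in $\{-1,1\}^d$ is
\emph{$q$-wise independent} if any $q$ of its coordinates are jointly uniform
on $\{-1,1\}^q$.
\end{definition}

For such a vector and every $u\in\R^d$,
\begin{equation}\label{eq:matching}
        \E Y_u^n=\E\eps_u^n,\qquad n=1,\ldots,q,
\end{equation}
because each monomial in the expansion of the $n$th power involves at most $q$
coordinates.

\begin{proposition}\label{prop:key}
Let $Y$ be $q$-wise independent with values in $S\subset\{-1,1\}^d$. If
$S\subset\absconv\{y_k:k\ge1\}$, then some index $k$ satisfies
\[
        \textup{(a)}\quad \norm{\eps_{y_k}}_{L_{\ell_k}}\ge\frac d{100}
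        \qquad\text{or}\qquad
        \textup{(b)}\quad \ell_k>q\ \text{ and }\ \norm{y_k}_\infty\ge1 .
\]
\end{proposition}

\begin{proof}
Suppose that (a) and (b) both fail for every $k$. Write $t\in S$ as a finite
sum $\sum_ka_ky_k$ with $\sum_k|a_k|\le1$. Since
$d=\ip{t}{t}=\sum_ka_k\ip{t}{y_k}$, some $k$ has $|\ip{t}{y_k}|\ge d$. This
forces $\norm{y_k}_\infty\ge1$, and hence $\ell_k\le q$. Applying this to every
value $t$ of $Y$, we get
\begin{equation}\label{eq:union}
        1\le\sum_{k:\,\ell_k\le q}\Prob(|Y_{y_k}|\ge d).
\end{equation}

Fix $k$ with $\ell_k\le q$, and let $n$ be the largest even integer not
exceeding $\max\{2,\ell_k\}$. Then $\ell_k/2\le n\le q$, and by
\eqref{eq:matching},
\[
        \norm{Y_{y_k}}_{L_n}=\norm{\eps_{y_k}}_{L_n}
        \le\sqrt3\,\norm{\eps_{y_k}}_{L_{\ell_k}}
        \le\frac{\sqrt3\,d}{100}\le e^{-4}d .
\]
The first inequality is clear if $n\le\ell_k$; otherwise $n=2$ and it is the
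lower bound in \eqref{eq:khintchine}. Markov's inequality now gives
\[
        \Prob(|Y_{y_k}|\ge d)\le e^{-4n}\le e^{-2\ell_k}=(k+2)^{-2}.
\]
As $\sum_{k\ge1}(k+2)^{-2}<1$, this contradicts \eqref{eq:union}.
\end{proof}

\section{The explicit set and proofs of the theorems}\label{sec:construction}

Only one ingredient is missing: a $q$-wise independent vector with few values.
Given integers $2\le q\le d$, let $F$ be the finite field whose order is the
power of two in $[d,2d)$. Fix distinct points $x_1,\ldots,x_d\in F$ and a map
$\chi:F\to\{-1,1\}$ that takes each value on half of $F$. Define
\[
        S_{d,q}:=\bigl\{\bigl(\chi(f(x_1)),\ldots,\chi(f(x_d))\bigr):
        f\in F[x],\ \deg f<q\bigr\},
\]
the zero polynomial being included.

\begin{lemma}\label{lem:joffe}
We have $|S_{d,q}|<(2d)^q$, and some $q$-wise independent vector takes all its
values in $S_{d,q}$.
\end{lemma}

\begin{proof}
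There are $|F|^q<(2d)^q$ polynomials of degree less than $q$. Let $f$ be
uniform among them, and put $Y_i=\chi(f(x_i))$. By Lagrange interpolation,
evaluation at any $q$ distinct points maps these polynomials bijectively onto
$F^q$. So any $q$ of the values $f(x_i)$ are jointly uniform on $F^q$, and the
corresponding $Y_i$ are jointly uniform on $\{-1,1\}^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Take $q=\lceil d^r\rceil$, so that $2\le q\le d$ and $q\le2d^r$, and let
\[
        T:=\{0\}\cup S_{d,q}.
\]
Then $|T|\le(2d)^q$. Lemma~\ref{lem:max} with $p=q\log(2d)$ gives
\eqref{eq:upper}, since $e\sqrt2<4$.

Suppose that $T\subset\absconv\{y_k:k\ge1\}$. By Lemma~\ref{lem:joffe},
Proposition~\ref{prop:key} applies to $S_{d,q}$; let $k$ be the index it
provides. Lemma~\ref{lem:jensen} and \eqref{eq:weibull} show that
\[
        \norm{X_{y_k}}_{L_{\ell_k}}
        \ge\max\Bigl\{\norm{\eps_{y_k}}_{L_{\ell_k}},\
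        \ell_k^{1/r}\norm{y_k}_\infty/e\Bigr\}.
\]
The right-hand side is at least $d/100$ in case (a), and at least
$q^{1/r}/e\ge d/e$ in case (b). This proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T\subset\R^d$ be the set of Theorem~\ref{thm:quant}. It contains the
origin, so $T\subset T-T$. A sequence satisfying \eqref{eq:hull} would
therefore give
\[
        \frac d{100}\le 4C\norm{X_1}_{L_2}\sqrt{d^{1+r}\log(2d)} .
\]
Since $r<1$, this is false for large $d$.
\end{proof}

\begin{remark}
The same sets yield the quantitative statement \cite[Theorem~1.6]{HW} in its
whole range. Let $1<a<2/r-1$ and $A>0$. For large $Q$, put
$d=\lfloor Q^a\rfloor$ and $q=\lfloor Q/\log(2d)\rfloor$. Then $2\le q\le d$
and $|S_{d,q}|<e^Q\le2^d$. Enlarge $S_{d,q}$ to a set of exactly
$\lfloor e^Q\rfloor$ sign vectors, and add the origin to obtain $T$.
Lemma~\ref{lem:max} with $p=2Q$ gives $b_X(T)\le4\norm{X_1}_{L_2}\sqrt{dQ}$.
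If $T\subset\absconv\{y_k:k\ge1\}$, then Proposition~\ref{prop:key} and
\eqref{eq:khintchine} produce an index $k$ such that, with
$p_k=\max\{2,\ell_k\}$,
\[
        \sqrt{p_k}\,\norm{y_k}_2+p_k^{1/r}\norm{y_k}_\infty
        \ge\min\{d/100,\ q^{1/r}\}>A\sqrt{dQ}.
\]
The last inequality holds for large $Q$ because $(a+1)/2<\min\{a,1/r\}$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} holds for independent copies of any symmetric $\xi$ with
finite variance and $\sup_{p\ge1}\norm{\xi}_{L_p}/p=\infty$, that is, with no
finite exponential moment. To see this, normalize so that $\E|\xi|=1$. Given
an integer $K\ge1$, choose an integer $q\ge2$ with $\norm{\xi}_{L_q}\ge Kq$,
and put $d=Kq$. The map
\[
        \Phi(t)=\Bigl(\prod_{i\in I}t_i\Bigr)_{I\subset\{1,\ldots,d\},\ 1\le|I|\le q}
\]
has mean zero on $\{-1,1\}^d$. By Carath\'eodory's theorem, $\E\Phi(Y)=0$ for
some sign vector $Y$ with at most $\sum_{j=0}^q\binom dj\le(eK)^q$ values; this
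support bound is well known, see \cite{KM}. The condition $\E\Phi(Y)=0$ is
equivalent to $q$-wise independence. Let $T$ consist of the origin and the
values of $Y$. By Lemma~\ref{lem:max},
\[
        b_X(T)\le e\norm{\xi}_{L_2}\,d\,\sqrt{\log(2eK)/K},
\]
whereas Proposition~\ref{prop:key}, Lemma~\ref{lem:jensen} and
$\norm{\xi}_{L_q}\ge d$ again give \eqref{eq:lower} for every sequence whose
absolutely convex hull contains $T$. For large $K$ this excludes
\eqref{eq:hull}.
\end{remark}

\end{document}
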